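# Topological entropy is discontinuous for partially hyperbolic diffeomorphisms in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saghin and Yang conjectured that topological entropy is continuous among partially hyperbolic diffeomorphisms with one-dimensional center, and in particular in dimension three. We disprove both statements with a $C^\infty$ family of absolutely partially hyperbolic diffeomorphisms of a closed 3-manifold. The same construction shows that Katok's intermediate entropy property fails in this class.

## 1. Introduction

A diffeomorphism $f$ of a closed manifold is *absolutely partially hyperbolic* if there are a continuous invariant splitting $E^s\oplus E^c\oplus E^u$ and constants $C>0$, $\lambda>\lambda'\ge0$ such that, for $n\geq 0$,
$$\|Df^n|E^s\|,\ \|Df^{-n}|E^u\|\le Ce^{-\lambda n},\qquad \|Df^{\pm n}|E^c\|\le Ce^{\lambda' n}.$$
This implies partial hyperbolicity in the usual pointwise sense.

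**Conjectures** (Saghin–Yang [SY, Conjectures 1 and 2]). *Topological entropy is continuous (1) on the space of $C^1$ partially hyperbolic diffeomorphisms with $\dim E^c=1$, and in particular (2) on the space of partially hyperbolic diffeomorphisms of a 3-manifold.*

### Previous results

When $\dim E^c=1$, entropy is upper semicontinuous (Liao–Viana–Yang [LVY]). Continuity is known:

- under a homological hypothesis on the strong foliations (Hua–Saghin–Xia [HSX]);
- near time-one maps of Anosov flows and near the Bonatti–Parwani–Potrie examples [SY];
- in several open classes with minimal strong foliations (Yang–Zhang [YZ], Zhang [Z]);
- at transitive maps whose iterates have bounded center derivative (Wu [W]).

Carrasco, Lizana, Pujals and Vásquez [CLPV] proved that entropy is constant in a class of derived-from-Anosov maps whose center splits into lines. The known partially hyperbolic examples of discontinuity have a center of dimension at least two [HSX, RSY].

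Katok conjectured that every number in $[0,h_{\rm top}(f))$ is the entropy of an ergodic measure. Lin and Tian [LT] recently disproved this for general $C^\infty$ diffeomorphisms. Their examples are the identity on an open set, so they are not partially hyperbolic. The case of one-dimensional center is stated as open in [Z], and partial positive results appear in [YZ, Z].

### New results

**Theorem 1.** *There is a closed 3-manifold $M$ such that, for every $\kappa\in(0,1)$, there is a $C^\infty$ family $(f_\varepsilon)_{\varepsilon\in[0,1]}$ of absolutely partially hyperbolic diffeomorphisms of $M$, with three one-dimensional bundles, satisfying*
$$h_{\rm top}(f_0)>1/\kappa,\qquad h_{\rm top}(f_\varepsilon)<\kappa\quad\text{for all }\varepsilon>0 .$$

Thus both conjectures are false, even in the $C^\infty$ topology. Products with sufficiently hyperbolic toral automorphisms give discontinuity with one-dimensional center in every dimension at least five.

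**Theorem 2.** *Arbitrarily $C^\infty$-close to $f_0$ there is an absolutely partially hyperbolic $\tilde f$ with $h_{\rm top}(\tilde f)>1/\kappa$ such that every ergodic measure has entropy either less than $\kappa$ or equal to $h_{\rm top}(\tilde f)$.*

We do not address the transitive or volume-preserving cases.

### The idea

We start from an observation of [CLPV]: center arcs whose iterates have bounded length carry no entropy, so changing the motion along such arcs cannot create any. That paper also shows that, when this obstruction is absent, one can deform the center coordinates alone, inside a box, and insert a horseshoe that raises the entropy while the invariant cones survive. In [CLPV] the obstruction is removed by taking a two-dimensional center.

Our construction resembles this deformation, but has a one-dimensional center and removes the obstruction with a Dehn twist. Informally, the twist winds center arcs more and more times around two periodic circles, and the winding number serves as a clock. We choose the center speed so that an orbit can fall behind this clock but cannot catch up. The orbits that stay exactly on schedule form a large horseshoe, and any slowdown destroys all of it.

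The manifold is a variant of the Bonatti–Langevin example [BL]. Twisting along a transverse torus to obtain partially hyperbolic maps is due to [BPP, BGP]. Isolating a strictly ergodic subshift by a Lyapunov function, as in Theorem 2, is also the method of [LT].

## 2. The construction

We choose three constants in this order: a large $\ell$, then $\eta\in(0,1/2]$, then a large $K$. Put
$$Y(x)=\sin x\cos x,\qquad g(x)=\log|\tan x|\in[-\infty,\infty].$$
The flow $\dot x=Y(x)$ fixes $\frac\pi2\mathbb Z$ and elsewhere increases $g$ at unit speed. Also $Y'=-\tanh g$.

Fix a smooth nondecreasing function $\sigma$ equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[3/4,\infty)$. Set
$$a(r)=\sigma(r/\ell+3),\qquad b(r)=\sigma(2-|r|/\ell),\qquad \rho(r)=\sigma(r/\ell+1/2).$$
Note that $b=1$ on $[-\ell,\ell]$, and that this interval contains $\operatorname{supp}\rho'$.

### 2.1 The block

On $\mathbb{RP}^1\times\mathbb{RP}^1$ use the coordinates $\xi=(\xi_1,\xi_2)$ and $\zeta=(1/\xi_2,-1/\xi_1)$. Let $S$ be the complement of the discs $|\xi|<1/3$ and $|\zeta|<1/3$. Let $C_K=\mathbb R/\frac{2\pi}K\mathbb Z$ and $N=S\times C_K$, with circle coordinate $\varphi$.

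Choose a smooth even function $H$ with $H(z)=0$ for $|z|\le1/2$ and $H(z)=\log|z|$ for $|z|\ge2$. Then $\beta(z)=zH'(z)$ is smooth on $\mathbb{RP}^1$. The vector fields
$$E_1=\xi_1\partial_{\xi_1}-\beta(\xi_1)\partial_\varphi,\qquad E_2=\xi_2\partial_{\xi_2}+\beta(\xi_2)\partial_\varphi$$
commute. Put $X=E_1+2E_2$ and $Z=E_1+E_2$. The field $Z$ vanishes nowhere on $N$.

Orbits of $X$ enter $N$ through $|\xi|=1/3$. Those entering with $\xi_1\xi_2=0$ stay forever, and the others exit through $|\zeta|=1/3$. Where they are defined, the functions
$$\varphi^-=\varphi+H(\xi_1)-H(\xi_2),\qquad \varphi^+=\varphi^-+\log|\xi_2/\xi_1|$$
satisfy
$$X\varphi^-=0,\qquad X\varphi^+=1,\qquad Z\varphi^\pm=0. \tag{1}$$
Moreover $\varphi^-=\varphi$ near the entrance and $\varphi^+=\varphi$ near the exit.

### 2.2 The tube and the gluing

Let $U=(\mathbb R/2\pi\mathbb Z)^2\times[-3\ell,3\ell]$, with coordinates $(x,y,r)$. Divide it into
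$$U_-=\{r\le-2\ell\},\qquad U_0=\{|r|\le2\ell\},\qquad U_+=\{r\ge2\ell\}.$$
Add a time coordinate $t\in C_K$. Glue $N\times C_K$ to $U\times C_K$ using the following collar coordinates:
$$\begin{aligned}
\text{entrance of }N:&\quad \xi=\tfrac13e^{r-3\ell}(\cos x,\sin x),&& y=K\varphi;\\
\text{exit of }N:&\quad \zeta=\tfrac13e^{-r-3\ell}(\cos y,\sin y),&& x=K(\varphi-t).
\end{aligned}\tag{2}$$
The result is a closed 4-manifold $W$ with a fibration $t:W\to C_K$. Let $M=\{t=0\}$. Rescaling $\varphi$ and $r$ shows that $M$ does not depend on the constants, up to diffeomorphism. The term $-Kt$ in (2) is the Dehn twist.

Define a flow on $W$ by $\dot t=1$, by $X$ on $N$, and on $U$ by
$$\dot x=a(r)Y(x),\qquad \dot y=a(-r)Y(y),\qquad \dot r=\tau, \tag{3}$$
where
$$\tau=1+(1-a(r))\cos^2y\ \text{ on }U_-,\qquad \tau=1+(1-a(-r))\sin^2x\ \text{ on }U_+.$$
In the coordinates (2), the field $X+\partial_t$ gives $(\dot x,\dot y,\dot r)=(Y(x),0,1+\sin^2x)$ near the entrance and $(0,Y(y),1+\cos^2y)$ near the exit. So the definitions match smoothly. It remains to define $\tau$ on $U_0$.

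### 2.3 Flights

Call a visit to $U_0$ a *passage*, and the trip from $r=2\ell$ through $U_+$, $N$, $U_-$ to $r=-2\ell$ a *flight*.

The equations for $(x,r)$ in $U_+$, for $\xi$ in $N$, and for $(y,r)$ in $U_-$ are autonomous. Hence the duration $F(x)$ of a flight and its final value of $y$ depend only on its initial value of $x$. If $x\in\frac\pi2\mathbb Z$, the flight never ends. Otherwise the quantities $g(x)$, $\log|\xi_2/\xi_1|$, $g(y)$ successively grow at unit speed, so
$$g(y_{\rm final})=g(x_{\rm initial})+F(x_{\rm initial}).$$

The function $F$ is even and $\pi$-periodic. It is continuous off $\frac\pi2\mathbb Z$ and tends to infinity at these points. So it attains its minimum $F_0$ at some $x_0\in(0,\pi/2)$. Define the *clocks* $j,k$ and a quantity $w$ by
$$j=g(y)-g(x_0)-F_0,\qquad k=g(x)-g(x_0),\qquad w=j-k-4\ell .$$
In $U_0$, finite clocks grow at unit speed and $w$ is constant. For every completed flight,
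$$j_{\rm final}\ge k_{\rm initial},\quad\text{with equality if }x_{\rm initial}=x_0. \tag{4}$$

### 2.4 The speed in $U_0$

Choose a smooth function $\chi(j,k)$ with values in $[0,1]$ such that

- $\chi$ is supported in $\{|j|,|k|\le5\ell,\ |w|\le2\}$;
- $\chi=1$ on $\{|j|,|k|\le4\ell+1,\ 0\le w\le1\}$.

Put
$$\gamma=1-\bigl(1-\sigma(-j/\ell-20)\bigr)\bigl(1-\sigma(k/\ell-20)\bigr).$$
Both $\chi$ and $\gamma$ are smooth functions of $(x,y)$, and their supports are disjoint. If $\gamma>0$, then $j<-20\ell$ or $k>20\ell$. If $j\le-21\ell$ or $k\ge21\ell$, then $\gamma=1$.

Call a smooth function $\varepsilon:W\to[0,1]$ *admissible* if its partial derivatives in $x,y,r$ are bounded by $1/\ell$ on $U_0\times C_K$. Constants in $[0,1]$ are admissible. On $U_0$ set
$$\tau=1-b(r)+b(r)\left(\frac{(1-\varepsilon)\chi}{1+\rho'(r)w}+\eta\gamma\right), \tag{5}$$
where the fraction is zero outside $\operatorname{supp}\chi$.

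For large $\ell$, the denominator is at least $1/2$ on $\operatorname{supp}\chi$. Also $|\partial_r\tau|\le C/\ell$ on $U$, with $C$ depending only on $\sigma$. Fix $\ell\ge6$ so large that the denominator bound holds and
$$|\partial_r\tau|\le1/100. \tag{6}$$
This also fixes $D:=4\ell+F_0$, independently of $\eta$, $K$ and $\varepsilon$.

We have $\tau\geq0$, and $\tau=1$ near $r=\pm2\ell$. So we obtain a smooth flow $\Phi_\varepsilon$ on $W$. It is the suspension, with constant roof $2\pi/K$, of its return map to $M$. The parameter $\varepsilon$ affects only the speed in the $r$ direction.

## 3. Partial hyperbolicity

The bundle $V=\ker dt$ is invariant under $D\Phi_\varepsilon$, and $V|M=TM$.

**Proposition 3.** *For $K$ large and every admissible $\varepsilon$, there are a continuous invariant splitting $V=E^s\oplus E^c\oplus E^u$ into lines and constants $C>0$, $\lambda>1/20$ such that, for $T\ge0$,*
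$$\|D\Phi_\varepsilon^T|E^s\|,\ \|D\Phi_\varepsilon^{-T}|E^u\|\le Ce^{-\lambda T},\qquad \|D\Phi_\varepsilon^{\pm T}|E^c\|\le Ce^{T/20}.$$
*Moreover, if the orbit of $z$ begins $n$ passages during $[0,T]$, then*
$$\|D\Phi^T_\varepsilon|V_z\|\le Ce^{4T}K^{2n}. \tag{7}$$
*The constants $C,\lambda$ may depend on $K$ and $\varepsilon$.*

We use a version of the quadratic form criterion of Lewowicz [L].

**Lemma 4.** *Let $A^T$ be a continuous linear flow on a Euclidean vector bundle over a compact space. Suppose each fiber carries a nondegenerate quadratic form $Q$ of fixed positive index $d$, not necessarily continuous in the base point. Suppose that, for some $C$,*
$$|Q(v)|\le C|v|^2,\qquad \int_0^T|A^tv|^2dt\le C\bigl(Q(A^Tv)-Q(v)\bigr)\quad(T\ge0).$$
*Then there is a continuous invariant splitting $F^+\oplus F^-$, with $\dim F^+=d$, such that $F^-$ contracts forward and $F^+$ contracts backward, both uniformly and exponentially.*

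*Proof.* Fix a fiber. Pull back to it, by $A^{-T}$, a maximal negative subspace at time $T$, and let $F^-$ be a limit of these subspaces as $T\to\infty$. Since $Q$ increases along orbits, $Q(A^tv)\le0$ for all $v\in F^-$ and $t\ge0$. Hence
$$I(t):=\int_t^\infty|A^{t'}v|^2dt'\le -CQ(A^tv)\le-C^2I'(t).$$
Thus $I(t)\le C^2e^{-t/C^2}|v|^2$. Since $A^t$ is uniformly bounded for $|t|\le1$, the norm $|A^tv|$ decays uniformly exponentially. The same inequality shows that $Q<0$ on $F^-\setminus\{0\}$.

Reversing time gives $F^+$, with $Q>0$ on $F^+\setminus\{0\}$. So the two spaces are complementary. A nonzero vector of $F^+$ cannot tend to zero forward, because $Q$ increases. Therefore $F^-$ is exactly the set of vectors tending to zero forward, and it is invariant. The uniform estimate makes $F^-$ closed in the bundle, hence continuous. The same applies to $F^+$. ∎

*Proof of Proposition 3.* Constants in $O(\cdot)$ may depend on $\ell$ and $\eta$, but not on $K$ or $\varepsilon$.

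**Step 1: a coframe on $N$.** Write $\xi_i=\tan\theta_i$ and set
$$\omega^u=\sin\theta_1\sin\theta_2\,d\varphi^+,\qquad \omega^s=\cos\theta_1\cos\theta_2\,d\varphi^-.$$
The prefactors cancel the simple poles of $d\varphi^\pm$. So these forms are smooth on $N$, up to local choices of sign that will not matter. Both annihilate $Z$.

The contraction of $\omega^u\wedge\omega^s$ with $\partial_\varphi$ is $\pm(Y(\theta_1)d\theta_2-Y(\theta_2)d\theta_1)$. On $S$ this vanishes only at $\xi=(0,\infty)$ and $(\infty,0)$. At those points the two forms are $\pm d\theta_1$ and $\pm d\theta_2$, in some order. Thus they are independent everywhere.

By a partition of unity, choose a form $\omega^c$ with $\omega^c(Z)=1$ that equals $dr$ near $\partial N$ and has coefficients independent of $\varphi$ and $K$. By (1),
$$\mathcal L_X\omega^u=(\cos^2\theta_1+2\cos^2\theta_2)\,\omega^u,\qquad \mathcal L_X\omega^s=-(\sin^2\theta_1+2\sin^2\theta_2)\,\omega^s.$$
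Both expressions in parentheses lie in $[1/10,3]$, since $|\xi|,|\zeta|\ge1/3$ on $S$. As $[X,Z]=0$, the form $\mathcal L_X\omega^c$ annihilates $Z$. It is therefore a combination of $\omega^u$ and $\omega^s$ with coefficients $O(1)$.

On $V$, the gluing formulas (2) give
$$\begin{aligned}
\text{entrance:}&\quad \omega^u=\pm\tfrac\alpha9\bigl(dx+K^{-1}Y(x)\,dy\bigr),&&\omega^s=\pm\alpha K^{-1}dy;\\
\text{exit:}&\quad \omega^u=\pm\alpha K^{-1}dx,&&\omega^s=\pm\tfrac\alpha9\bigl(dy-K^{-1}Y(y)\,dx\bigr).
\end{aligned}\tag{8}$$
Here $\alpha=|\cos\theta_1\cos\theta_2|$ at the entrance and $\alpha=|\sin\theta_1\sin\theta_2|$ at the exit. In both cases $\alpha\in[9/10,1]$.

**Step 2: bad times.** Call a point of $U$ *bad* if $a(r)Y'(x)<1/10$ or $a(-r)Y'(y)>-1/10$. We claim that during any visit to $U$, finite or infinite, the total bad time is $O(1)$.

The coordinate $r$ is nondecreasing. In $U_\pm$, and wherever $\gamma=1$, we have $\tau\ge\eta$. So these parts of the visit last at most $6\ell/\eta$.

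At all other times the orbit is in $U_0$ with $j>-21\ell$ and $k<21\ell$. Since $Y'=-\tanh g$, a bad point there has $g(y)<1$ or $g(x)>-1$. So one of the two clocks lies in a fixed bounded interval. The clocks grow at unit speed, which proves the claim.

On $U\times C_K$ define
$$m=\exp\bigl(2\times\text{the bad time elapsed in the current visit to }U\bigr).$$
Then $1\le m\le O(1)$.

**Step 3: weighted coordinates.** Put $\delta=K^{-1/4}$. Use the following linear coordinates $(u,c,s)$ on $V$.

| Region | $u$ | $c$ | $s$ |
|---|---|---|---|
| $N$ | $\delta^{-2}\omega^u$ | $\omega^c$ | $\delta^{-2}\omega^s$ |
| $U_-$ | $m\delta\,dx$ | $dr$ | $m^{-1}\delta^{-1}dy$ |
| $U_0$ | $m\delta^{-1}dx$ | $dr$ | $m^{-1}\delta^{-1}dy$ |
| $U_+$ | $m\delta^{-1}dx$ | $dr$ | $m^{-1}\delta\,dy$ |

On a common boundary, use the coordinates of the region being entered. For fixed $K$, the norm $|v|^2=u^2+c^2+s^2$ is uniformly equivalent to a Riemannian norm.

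Inside each region, the linearized flow satisfies, at almost every time,
$$\dot u=\lambda_uu+O(\delta)|v|,\qquad \dot c=\lambda_cc+O(\delta)|v|,\qquad \dot s=\lambda_ss+O(\delta)|v|, \tag{9}$$
with
$$1/10\le\lambda_u\le3,\qquad|\lambda_c|\le1/100,\qquad\lambda_s\le-1/10 .$$
In $N$ this follows from Step 1. In $U$, linearizing (3) gives the diagonal terms
$$\lambda_u=a(r)Y'(x)+2\cdot\mathbf 1_{\rm bad},\qquad \lambda_c=\partial_r\tau,\qquad \lambda_s=a(-r)Y'(y)-2\cdot\mathbf 1_{\rm bad},$$
which obey these bounds by (6). The off-diagonal terms arise only as follows:

- In $U_-$, $\dot x$ depends on $r$, and $\dot r$ depends on $y$.
- In $U_0$, $\dot r$ depends on $x$ and $y$.
- In $U_+$, $\dot y$ depends on $r$, and $\dot r$ depends on $x$.

The corresponding derivatives are $O(1)$, and in each case the weights contribute a factor $O(\delta)$. This proves (9).

At the four boundaries, $c$ is unchanged. By (8) and the table, the other coordinates change as follows.

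| Boundary | New $u$ | New $s$ |
|---|---|---|
| $N\to U_-$ | $\pm\alpha^{-1}\delta^{-1}u$ | $O(\delta)u+O(\delta)s$ |
| $U_-\to U_0$ | $\delta^{-2}u$ | $s$ |
| $U_0\to U_+$ | $u$ | $\delta^2s$ |
| $U_+\to N$ | $\pm\frac{\alpha}{9m}\delta^{-1}u+O(\delta)s$ | $O(\delta)s$ |

For small $\delta$, none of these changes decreases $u^2-s^2$.

The product of the norms of the four changes is $O(K)$, hence at most $K^2$ for $K$ large. Between boundaries, (9) bounds the exponential growth rate of $|v|$ by $4$. This gives (7).

**Step 4: the splitting.** Let $Q_1=u^2-c^2-s^2$ and $Q_2=u^2+c^2-s^2$. Neither decreases at a boundary. Between boundaries, (9) gives
$$\dot Q_1-\tfrac1{10}Q_1\ge\tfrac1{10}u^2+\tfrac2{25}c^2+\tfrac3{10}s^2-O(\delta)|v|^2,$$
$$\dot Q_2+\tfrac1{10}Q_2\ge\tfrac3{10}u^2+\tfrac2{25}c^2+\tfrac1{10}s^2-O(\delta)|v|^2.$$
For small $\delta$, both right-hand sides are at least $|v|^2/20$.

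Apply Lemma 4 to $e^{-T/20}D\Phi^T_\varepsilon$ with $Q_1$. This gives a splitting $F^+\oplus F^-=E^u\oplus E^{cs}$ with $\dim E^u=1$. Apply it to $e^{T/20}D\Phi_\varepsilon^T$ with $Q_2$. This gives a splitting $E^{cu}\oplus E^s$ with $\dim E^s=1$.

The characterization by decay gives $E^u\subset E^{cu}$ and $E^s\subset E^{cs}$. Hence $E^c=E^{cs}\cap E^{cu}$ is a line complementary to $E^s\oplus E^u$. The required rates follow from the lemma. ∎

## 4. Any slowdown destroys the entropy

The entropy of a flow means that of its time-one map.

**Proposition 5.** *Let $K$ be large and $\varepsilon$ admissible. If $\nu$ is an ergodic measure of $\Phi_\varepsilon$ with entropy greater than $\eta\log K$, then $\nu$-almost every orbit meets $\{\varepsilon=0\}$.*

*Proof.* On the part of $U_0$ where both clocks are finite, define
$$L_-=j-(r+2\ell),\qquad L_+=k+(2\ell-r),\qquad L=(1-\rho)L_-+\rho L_+ .$$
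Then $L_--L_+=w$, and $|L|\le9\ell$ on $\operatorname{supp}\chi$. We have $L=j$ at the start of a passage and $L=k$ at its end. By (4), $L$ does not decrease across a flight.

During a passage, (5) and the identity $(1-b)\rho'=0$ give
$$\dot L=1-\tau(1+\rho'w)=b\bigl(1-(1-\varepsilon)\chi-\eta\gamma(1+\rho'w)\bigr).$$
We claim that
$$|L|\le10\ell\quad\Longrightarrow\quad\dot L\ge b\varepsilon/2. \tag{10}$$
If $\gamma=0$, this is immediate. If $\gamma>0$, then $\chi=0$, and either $L_-<-20\ell$ or $L_+>20\ell$. Since $L$ lies between $L_-$ and $L_+$, either alternative forces $w<0$. Hence $\dot L\ge b(1-\eta)\ge b/2$. This proves (10).

Consequently, no orbit crosses a level $L\in(-10\ell,10\ell)$ downward.

Now take a $\nu$-typical orbit. Suppose that only finitely many of its future passages meet $\operatorname{supp}\chi$. During every other passage, $\tau\le\eta$ on $|r|\le\ell$, so the passage lasts at least $2\ell/\eta$. By (7), all Lyapunov exponents in $V$ are at most $4+(\eta/\ell)\log K$. The exponent in the flow direction is zero. Ruelle's inequality bounds entropy by the sum of the positive exponents, so
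$$h_\nu\le12+(3\eta/\ell)\log K\le\eta\log K$$
for $K$ large. This contradicts the hypothesis.

Thus infinitely many future passages meet $\operatorname{supp}\chi$. From the first meeting onward, all flights are completed, so the clocks are finite. Also $L$ stays in $[-9\ell,9\ell]$: it cannot fall below $-9\ell$, and if it exceeded $9\ell$ the orbit could never meet $\operatorname{supp}\chi$ again.

Extend $b$ by zero outside $U_0$. By (10), $\int_0^\infty b\varepsilon\,dt<\infty$ along the orbit. Birkhoff's theorem gives $\int b\varepsilon\,d\nu=0$, so $b\varepsilon=0$ on $\operatorname{supp}\nu$. Our orbit lies in $\operatorname{supp}\nu$ and crosses $r=0$, where $b=1$. Hence it meets $\{\varepsilon=0\}$. ∎

## 5. The horseshoe

**Proposition 6.** *For $K$ large, $\Phi_0$ has a compact invariant set $\Lambda$ on which it is conjugate to a suspension of the full shift on at least $K/20$ symbols, with continuous roof function taking values in $[D,D+1]$.*

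*Proof.* Consider a passage that starts with
$$x\in(0,\pi/2),\qquad y\in(-\pi/2,0),\qquad j=0,\qquad k=-4\ell-w,\qquad w\in[0,1].$$
For a time $4\ell+w$, the clocks stay in the region where $\chi=1$ and $\gamma=0$. There (5) reads $\tau=1/(1+\rho'w)$. So the passage lasts exactly
$$\int_{-2\ell}^{2\ell}(1+\rho'w)\,dr=4\ell+w .$$
It ends with $k=0$, that is, with $x=x_0$. By (4) and (2), the next passage starts a time $F_0$ later, again with $j=0$ and $y\in(-\pi/2,0)$.

Follow this orbit backward to $r=-3\ell$. There $y$ has a value $y_*$ independent of $w$, and $x=p(w)$, where $g(p(w))=-w+\text{const}$. Follow it forward to $r=3\ell$. There $x$ is independent of $w$, and $y=q(w)$. The functions $p,q:[0,1]\to\mathbb R$ are smooth and independent of $K$, and $p$ is injective.

Suppose the orbit enters $U$ at time $t$. It next enters $U$ at time $t'=t+D+w$, again with $y=y_*$. The time it spends in $N$ is independent of $w$. During that time $\varphi^+$ grows at unit speed, starting from $q(w)/K+\text{const}$. By (2), the new value of $x$ is
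$$x'\equiv q(w)-K(t'-t_*)\pmod{2\pi}$$
for a constant $t_*$.

Put $G(w,w')=q(w)-p(w')$. We have shown that sequences $w_n\in[0,1]$ and $t_n$, indexed by $n\in\mathbb Z$, define a full orbit whenever
$$t_{n+1}=t_n+D+w_n,\qquad K(t_{n+1}-t_*)\equiv G(w_n,w_{n+1})\pmod{2\pi}. \tag{11}$$

We solve (11) by contraction, as in the anti-integrable limit of Aubry and Abramovici [AA]. Let
$$\mathcal A=\{i\in\mathbb Z:\ 2\pi i/K-D\in[1/4,3/4]\}.$$
For $K$ large, $\#\mathcal A\ge K/(4\pi)-1\ge K/20$. Given $\mathbf i=(i_n)\in\mathcal A^{\mathbb Z}$, consider the equations
$$w_n=\frac{2\pi i_n}K-D+\frac{G(w_n,w_{n+1})-G(w_{n-1},w_n)}K. \tag{12}$$
For $K$ large, the right-hand side defines a $1/2$-contraction of $[0,1]^{\mathbb Z}$ into itself in the supremum norm. So (12) has a unique solution.

The solution commutes with the shift. It depends continuously on $\mathbf i$ in the product topology, because it is a uniform limit of iterates in which each coordinate depends on finitely many symbols. It also determines $\mathbf i$, by (12).

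Put $t_0=t_*+G(w_{-1},w_0)/K$, and define the other $t_n$ by the first equation in (11). Then (12) gives the congruence in (11) for all $n$. Hence
$$\mathbf i\longmapsto(x,y,r,t)=(p(w_0),\,y_*,\,-3\ell,\,t_0)$$
is a continuous map that intertwines the shift with the first return to $r=-3\ell$. It is injective, because an orbit determines every $p(w_n)$. The return time is $D+w_0$. Take $\Lambda$ to be the union of these orbits. ∎

## 6. Proofs of the theorems

We use Abramov's formula: the entropy of a suspended measure is the entropy of the base measure divided by the mean of the roof.

Given $\kappa\in(0,1)$, choose $\eta<\kappa^2/(4D)$. Take $K$ large enough for Propositions 3, 5 and 6. Since $(\log K)/K\to0$, we may also assume that there is $T\in\frac{2\pi}K\mathbb N$ with
$$\frac{2D}\kappa<T\log K<\frac\kappa\eta. \tag{13}$$

For admissible $\varepsilon$, define $f_\varepsilon=\Phi_\varepsilon^T|M$. It is absolutely partially hyperbolic by Proposition 3. Since $\Phi_\varepsilon$ is a constant-roof suspension, the entropies of the ergodic measures of $f_\varepsilon$ are exactly $T$ times those of $\Phi_\varepsilon$. The same holds for topological entropy.

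*Proof of Theorem 1.* Let $\varepsilon$ range over the constants in $[0,1]$. By (5), the family $f_\varepsilon$ is $C^\infty$. Proposition 6 and (13) give, for $K$ large,
$$h_{\rm top}(f_0)\ge\frac{T\log(K/20)}{D+1}\ge\frac{T\log K}{2D}>\frac1\kappa .$$
For a constant $\varepsilon>0$, the zero set of $\varepsilon$ is empty. Proposition 5 and the variational principle give
$$h_{\rm top}(f_\varepsilon)\le T\eta\log K<\kappa. \qquad\blacksquare$$

*Proof of Theorem 2.* By Grillenberger [G], the full shift on $n$ symbols contains a strictly ergodic subshift of any prescribed entropy in $(0,\log n)$. For $K$ large, choose one in $\mathcal A^{\mathbb Z}$ with entropy $\frac34\log K$. Its suspension $\Lambda'\subset\Lambda$ carries a unique $\Phi_0$-invariant probability $\nu'$, and
$$h_{\nu'}\ge\frac{3\log K}{4(D+1)}\ge\frac{\log K}{2D}.$$

Every closed subset of $W$ is the zero set of a nonnegative smooth function. Choose such a function for $\Lambda'$, and multiply it by a small positive constant. This gives an admissible $\varepsilon$ that is arbitrarily $C^\infty$-small.

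The flows $\Phi_\varepsilon$ and $\Phi_0$ agree on $\Lambda'$. By Proposition 5, every ergodic measure of $\Phi_\varepsilon$ with entropy greater than $\eta\log K$ is carried by $\Lambda'$, and so equals $\nu'$. By (13) and the variational principle, $\tilde f=f_\varepsilon$ has the required properties. ∎

**Corollary 7.** *Every ergodic measure of $f_0$ with entropy greater than $\kappa$ has zero center exponent. The unstable volume growth $\chi_u$ of [HSX] is also discontinuous at $f_0$.*

*Proof.* By Katok's horseshoe theorem (see [Ge]), a hyperbolic ergodic measure of a $C^2$ diffeomorphism is approximated in entropy by hyperbolic horseshoes. A horseshoe of entropy greater than $\kappa$ would persist for small $\varepsilon>0$, contradicting Theorem 1. This proves the first statement.

By [HSX], $\chi_u\le h_{\rm top}$, and $h_\mu\le\chi_u+\max(\lambda^c(\mu),0)$ for every ergodic $\mu$, where $\lambda^c(\mu)$ is the center exponent. Hence $\chi_u(f_0)=h_{\rm top}(f_0)>1/\kappa$, while $\chi_u(f_\varepsilon)<\kappa$ for constants $\varepsilon>0$. ∎
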